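\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb, hyperref}

\def\norm#1{\left\|#1\right\|}
\def\bra#1{\langle#1\rangle}
\def\wt#1{\widetilde{#1}}
\def\wh#1{\widehat{#1}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Fourth-order cubic NLS]{Periodic fourth-order cubic NLS: A short proof of
local well-posedness and non-squeezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kwak's theorem that the Wick ordered cubic fourth-order
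nonlinear Schr\"odinger equation is locally well-posed in $H^s(\T)$ for
$-1/3\le s<0$, including the endpoint and the original uniqueness class. After
each Fourier coefficient is rotated by its exact nonlinear phase, the equation is
solved by a contraction argument based on one elementary trilinear estimate. The
proof needs no Strichartz estimate, no normal form reduction, no case analysis of
frequency interactions and no compactness. The non-squeezing property in $L^2(\T)$
follows as a corollary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cubic fourth-order nonlinear Schr\"odinger equation (4NLS) on
$\T=\R/(2\pi\Z)$ is\footnote{The opposite sign of the nonlinearity is treated in
the same way.}
\begin{equation}\label{eq:NLS}
\begin{cases}
i\pt u+\px^4u=|u|^2u,\\
u(0,x)=u_0(x),
\end{cases}
\quad (t,x)\in\R\times\T.
\end{equation}
We use the normalized measure on $\T$ and write $\oint$ for the mean value. Thus
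$u=\sum_n\wh u(n)e^{inx}$ and $\norm{u}_{H^s}^2=\sum_n\bra{n}^{2s}|\wh u(n)|^2$,
where $\bra{n}=(1+n^2)^{1/2}$. The equation \eqref{eq:NLS} is generated by the
Hamiltonian $\frac12\oint|\px^2u|^2-\frac14\oint|u|^4$, and it conserves the mass
$\oint|u|^2$. It is globally well-posed in $H^s(\T)$ for every $s\ge0$
\cite{OT}, while solutions fail to exist in negative Sobolev spaces \cite{OW}.

\subsection{Wick ordered fourth-order cubic NLS}

The transformation
\begin{equation}\label{eq:G}
\mathcal G[u](t)=e^{2it\oint|u|^2}u(t)
\end{equation}
takes $L^2$ solutions of \eqref{eq:NLS} to solutions of the Wick ordered equation
(4WNLS)
\begin{equation}\label{eq:WNLS}
\begin{cases}
i\pt u+\px^4u=\left(|u|^2-2\oint|u|^2\right)u,\\
u(0,x)=u_0(x),
\end{cases}
\quad (t,x)\in\R\times\T.
\end{equation}
This equation remains meaningful below $L^2$. Our purpose is to give a simple
proof of the main theorem of Kwak \cite{Kwak}. The space $Y_T^{s,1/2}$ in its
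statement is the Fourier restriction space for the symbol $n^4+|\wh u_0(n)|^2$,
recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $-1/3\le s<0$ and $R>0$. There is $T=T(R)>0$ such that, for every $u_0$ in
$B_R=\{\phi\in H^s(\T):\norm{\phi}_{H^s}\le R\}$, the problem \eqref{eq:WNLS} has
exactly one solution
\[
u\in C([-T,T];H^s(\T))\cap Y_T^{s,1/2}.
\]
The map $u_0\mapsto u$ from $B_R$ to $C([-T,T];H^s(\T))$ is continuous.
\end{theorem}

The proof in \cite{Kwak} follows the method of Takaoka and Tsutsumi \cite{TT} and
Nakanishi, Takaoka and Tsutsumi \cite{NTT}; see also \cite{MT}. The obstacle is
the resonant term $i|\wh u(n)|^2\wh u(n)$, and the method rests on the observation
that $|\wh u(t,n)|^2-|\wh u_0(n)|^2$ is bounded uniformly in $n$. This bound is
obtained from a normal form reduction, an $L^4$ Strichartz estimate and a case
analysis of the resulting six-linear terms. Solutions are then constructed by
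compactness. Brun, Li, Liu and Zine \cite{BLLZ} extended this scheme to all
dispersion orders greater than two and made the result global in time. They also
pointed out that the difference estimate in \cite{Kwak} is proved only for smooth
solutions, and they justified the normal form reduction for rough ones. Oh and
Wang \cite{OW} proved global existence for $s>-9/20$ by short-time Fourier
restriction norms, and an enhanced form of uniqueness for $s>-1/3$ by infinitely
many normal form reductions. We do not address these global results.

We remove the resonant term completely by writing
\begin{equation}\label{eq:ansatz}
\wh u(t,n)=e^{i(tn^4+\theta_n(t))}\big(\wh u_0(n)+v_n(t)\big),\qquad
\theta_n(t)=\int_0^t|\wh u_0(n)+v_n(r)|^2\,dr.
\end{equation}
We look for a remainder $v$ with two properties: it lies in $H^{1/3}$ uniformly in
time, and it has half a time derivative in $L^2_{t,x}$. The first property makes
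$\theta_n'$ a Lipschitz function of $v$, uniformly in $n$, because
$|\wh u_0(n)|\lesssim\bra{n}^{1/3}$. The second allows us to gain a power of the
resonance function in each non-resonant interaction, simply by shifting time by
half a period. The interactions can then be summed in absolute value, and both
properties are recovered. The equation for $v$ is therefore solved by contraction.
The same trilinear estimate, applied twice, shows that every solution in the class
of Theorem \ref{thm:main} has a remainder of this kind.

Several ingredients have precedents. The exact phase in \eqref{eq:ansatz} is
written down in \cite[Section 2]{Kwak}, where it is then replaced by its
approximation $t|\wh u_0(n)|^2$. That approximation is used as a gauge in
\cite{OTW,BLLZ}. For the modified KdV equation, solution-dependent phases appear
in \cite{NTT} and in the preprint \cite{Stefanov}, which also aims to express the
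phase through the new unknown.\footnote{That preprint carries a notice that its
main result is invalid. We use no result from it.} Term-by-term estimates on the
Fourier side are used by Christ \cite{Christ}, and fractional time regularity of
the coefficients is used by Gubinelli \cite{Gubinelli}. The half-period shift is
the classical way to bound Fourier coefficients by a modulus of continuity
\cite[Chapter II]{Zygmund}. What we add is the choice of norms in which these
devices close the problem. The only outside results needed for Theorem
\ref{thm:main} are two standard facts about $H^{1/2}$ on an interval.

\begin{remark}
The solution map of \eqref{eq:WNLS} is not locally uniformly continuous for $s<0$
\cite{OT,Kwak}. This is consistent with our use of a contraction, since the phases
$\theta_n$ do not depend on $u_0$ in a way that is uniformly continuous and
uniform in $n$.
\end{remark}

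\subsection{Non-squeezing property of NLS}

Let $\Phi(t)$ be the flow of \eqref{eq:NLS} on $L^2(\T)$. The second theorem of
\cite{Kwak} is an infinite-dimensional version of Gromov's theorem \cite{Gromov}.

\begin{theorem}\label{thm:NS}
Let $0<r<R$, $u_*\in L^2(\T)$, $n_0\in\Z$, $z\in\C$ and $T>0$. Then some
$u_0\in L^2(\T)$ satisfies
\[
\norm{u_0-u_*}_{L^2}\le R\qquad\text{and}\qquad
\big|\wh{\Phi(T)u_0}(n_0)-z\big|>r.
\]
\end{theorem}

As in \cite{Bourgain,CKSTT,Kwak}, the point is to approximate $\Phi$ by
finite-dimensional flows. We deduce this approximation from the proof of Theorem
\ref{thm:main} and the compactness of the embedding $L^2\subset H^{-1/3}$. The use
of continuity in a weaker topology for this purpose is in the spirit of
\cite{KVZ}.

\medskip
\textbf{Organization of paper.} Section \ref{sec:prelim} introduces the function
spaces and proves the trilinear estimate. Theorem \ref{thm:main} is proved in
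Section \ref{sec:main}, and Theorem \ref{thm:NS} in Section \ref{sec:NS}.

\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$, and use a
subscript when $C$ depends on a parameter. The projection onto the frequencies
$|n|\le K$ is denoted by $P_{\le K}$.

Let $\N=\{(n,k,l)\in\Z^3:kl\ne0\}$. To each $\nu=(n,k,l)\in\N$ we attach
\[
n_1=n+k,\quad n_2=n+k+l,\quad n_3=n+l,\qquad
N_\nu=\max(\bra{n},\bra{n_1},\bra{n_2},\bra{n_3}),
\]
and the resonance function
\[
H_\nu=n_1^4-n_2^4+n_3^4-n^4=-kl\,\big(3(2n+k+l)^2+k^2+l^2\big).
\]
Each of $2n,2n_1,2n_2,2n_3$ has the form $(2n+k+l)\pm k\pm l$. Hence
\begin{equation}\label{eq:H}
|H_\nu|\gtrsim|kl|\,N_\nu^2.
\end{equation}
For smooth $u$, the equation \eqref{eq:WNLS} for $a_n(t)=e^{-itn^4}\wh u(t,n)$
reads
\begin{equation}\label{eq:a}
\pt a_n=i|a_n|^2a_n-i\sum_{k,l\ne0}e^{itH_\nu}a_{n_1}\ol{a_{n_2}}a_{n_3}.
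\end{equation}

Let $J=[-T,T]$ with $0<T\le1$, and write $\norm{\cdot}_p$ for the $L^p(J)$ norm.
For $h>0$, let $\Delta_hg(t)=g(t+h)-g(t)$ if $t,t+h\in J$, and $\Delta_hg(t)=0$
otherwise. The Gagliardo seminorm of order $1/2$ is
\[
[g]=\Big(\int_0^{2T}\norm{\Delta_hg}_2^2\,\frac{dh}{h^2}\Big)^{1/2}.
\]
Averaging the inequality
$\norm{\Delta_hg}_2\le\norm{\Delta_rg}_2+\norm{\Delta_{h-r}g}_2$ over $0<r<h$ and
applying Cauchy--Schwarz, we get
\begin{equation}\label{eq:modulus}
\norm{\Delta_hg}_2\le\frac2h\int_0^h\norm{\Delta_rg}_2\,dr\lesssim h^{1/2}[g].
\end{equation}
We use two standard facts (see \cite{DPV}): the norm $\norm{g}_2+[g]$ is
equivalent to the norm of the space of restrictions of $H^{1/2}(\R)$ to $J$, and
it controls $\norm{g}_{12}$. The constants in these two facts depend on $T$, but
we use them only to show that certain norms are finite.

Given $u_0$, let $\mu(n)=n^4+|\wh u_0(n)|^2$. As in \cite{Kwak}, $Y^{s,1/2}$ is
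defined by the norm
\[
\norm{u}_{Y^{s,1/2}}^2=\sum_n\int_\R\bra{n}^{2s}\bra{\tau-\mu(n)}\,
|\mathcal F_{t,x}u(\tau,n)|^2\,d\tau,
\]
and $Y_T^{s,1/2}$ is the space of restrictions to $(-T,T)\times\T$. Extending each
Fourier coefficient separately, we see that
\begin{equation}\label{eq:Y}
\norm{u}_{Y_T^{s,1/2}}\sim_T
\norm{\bra{n}^s\big(\norm{f_n}_2+[f_n]\big)}_{\ell^2_n},
\qquad f_n(t)=e^{-it\mu(n)}\wh u(t,n).
\end{equation}

For sequences of functions on $J$ and $\sigma\in\{-1/3,0\}$, we define
\[
\norm{f}_{X^\sigma}=\norm{\bra{n}^{-1/3}\norm{f_n}_{12}
+\bra{n}^{\sigma}[f_n]}_{\ell^2_n},\qquad
\norm{v}_V=\norm{\bra{n}^{1/3}\norm{v_n}_\infty+[v_n]}_{\ell^2_n}.
\]
Elements of the Banach space $V$ are required to have continuous components. We
regard $\wh u_0$ as a sequence of constant functions, so that
\begin{equation}\label{eq:embed}
\norm{\wh u_0+v}_{X^0}\lesssim\norm{u_0}_{H^{-1/3}}+\norm{v}_V.
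\end{equation}
A \emph{multiplier} is a family $\chi=(\chi_\nu)_{\nu\in\N}$ of functions in
$C^1(J)$. We set
\[
\norm{\chi}_*=\sup_{\nu\in\N}
\big(\norm{\chi_\nu}_\infty+N_\nu^{-2/3}\norm{\chi_\nu'}_\infty\big)
\]
and
\begin{equation}\label{eq:I}
\I_\chi(f^1,f^2,f^3)_n(t)=-i\sum_{k,l\ne0}\int_0^te^{irH_\nu}\,
\chi_\nu f^1_{n_1}\ol{f^2_{n_2}}f^3_{n_3}\,dr,
\end{equation}
and we abbreviate $\I_\chi(f)=\I_\chi(f,f,f)$. The first lemma below estimates a
single term of this series, and the second sums the terms.

\begin{lemma}[Half-period shift]\label{lem:shift}
Let $H\in\R\setminus\{0\}$, $\delta=\pi/|H|$, $g\in L^4(J)$ and
$w(t)=\int_0^te^{irH}g(r)\,dr$. Then
\begin{align*}
\norm{w}_\infty&\lesssim T^{1/12}\big(\delta^{2/3}\norm{g}_4
+\norm{\Delta_\delta g}_{3/2}\big),\\
[w]&\lesssim T^{1/12}\big(\delta^{1/2}\norm{g}_4
+\norm{\Delta_\delta g}_{3/2}\big).
\end{align*}
\end{lemma}

\begin{proof}
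Let $[t,t+h]\subset J$ and $m=\min(h,\delta)$. We claim that
\begin{equation}\label{eq:shift}
|w(t+h)-w(t)|\le\int_t^{t+m}|g|+\int_{t+h-m}^{t+h}|g|
+\int_t^{t+h}|\Delta_\delta g|.
\end{equation}
This is clear if $h\le\delta$. If $h>\delta$, put $E(r)=e^{irH}g(r)$ and write
\[
2\int_t^{t+h}E=\int_t^{t+\delta}E+\int_{t+h-\delta}^{t+h}E
+\int_t^{t+h-\delta}\big(E(r)+E(r+\delta)\big)\,dr.
\]
Since $e^{i\delta H}=-1$, the last integrand is $-e^{irH}\Delta_\delta g(r)$, and
\eqref{eq:shift} follows.

As $w(0)=0$, H\"older's inequality in \eqref{eq:shift} gives
$\norm{w}_\infty\le2\delta^{2/3}\norm{g}_3+\norm{\Delta_\delta g}_1$. Young's
convolution inequality in \eqref{eq:shift} gives
\[
\norm{\Delta_hw}_2\le2\min(h,\delta)\norm{g}_2
+h^{5/6}\norm{\Delta_\delta g}_{3/2},
\]
and so $[w]\lesssim\delta^{1/2}\norm{g}_2+T^{1/3}\norm{\Delta_\delta g}_{3/2}$.
Both estimates now follow from H\"older's inequality on $J$.
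\end{proof}

\begin{lemma}[A Hilbert-type inequality]\label{lem:sum}
For nonnegative sequences $x,y,z$,
\[
\Big\|\sum_{k,l\ne0}|kl|^{-1/2}x_{n_1}y_{n_2}z_{n_3}\Big\|_{\ell^2_n}
\lesssim\norm{x}_{\ell^2}\norm{y}_{\ell^2}\norm{z}_{\ell^2}.
\]
\end{lemma}

\begin{proof}
We use Schur's test. Put $p=k+l=n_2-n$ and $q=k-l=n_1-n_3$, so that
$4kl=p^2-q^2$, and let
\[
S(p,q)=|p^2-q^2|^{-1/2}\bra{p}^{1/2}\bra{q}^{-1/2}\qquad(|p|\ne|q|).
\]
Then $\sum_qS(p,q)\lesssim1$ uniformly in $p$. Indeed, the range $|q|>2|p|$
contributes $\lesssim\bra{p}^{1/2}\sum_{|q|>2|p|}|q|^{-3/2}\lesssim1$. In the
range $|q|\le2|p|$ we have
$S(p,q)\lesssim\big||p|-|q|\big|^{-1/2}\bra{q}^{-1/2}$. One of these two factors
is $\lesssim|p|^{-1/2}$, and the sum of the other is $\lesssim|p|^{1/2}$.

Since $|kl|^{-1}=4S(p,q)S(q,p)$, Cauchy--Schwarz gives, for any nonnegative
sequence $d$,
\[
\Big(\sum_{\nu\in\N}|kl|^{-1/2}d_nx_{n_1}y_{n_2}z_{n_3}\Big)^2
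\le4\sum_{\nu\in\N}S(p,q)\,d_n^2y_{n_2}^2\;
\sum_{\nu\in\N}S(q,p)\,x_{n_1}^2z_{n_3}^2.
\]
The index $\nu$ is determined by $(n,n_2,q)$, and also by $(n_1,n_3,p)$. Summing
first over $q$ in the first factor and over $p$ in the second, we bound the
right-hand side by
$C\norm{d}_{\ell^2}^2\norm{y}_{\ell^2}^2\norm{x}_{\ell^2}^2\norm{z}_{\ell^2}^2$.
The lemma follows by duality.
\end{proof}

\begin{proposition}[Trilinear estimate]\label{prop:tri}
Let $\sigma\in\{-1/3,0\}$, $\norm{\chi}_*<\infty$ and $f^1,f^2,f^3\in X^\sigma$.
For each $n$, the series $w_n=\I_\chi(f^1,f^2,f^3)_n$ converges absolutely in
$C(J)$, and
\begin{equation}\label{eq:tri}
\norm{\bra{n}^{1/3+\sigma}\norm{w_n}_\infty+[w_n]}_{\ell^2_n}
\lesssim T^{1/12}\norm{\chi}_*\prod_{j=1}^3\norm{f^j}_{X^\sigma}.
\end{equation}
For $\sigma=0$, the left-hand side is $\norm{w}_V$.
\end{proposition}

\begin{proof}
We may assume that $\norm{\chi}_*=1$. Let
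$\gamma^j_m=\bra{m}^{-1/3}\norm{f^j_m}_{12}+\bra{m}^\sigma[f^j_m]$. Fix $\nu$ and
put
\[
g=\chi_\nu f^1_{n_1}\ol{f^2_{n_2}}f^3_{n_3},\qquad
Q=\gamma^1_{n_1}\gamma^2_{n_2}\gamma^3_{n_3},\qquad N=N_\nu,\qquad
\delta=\pi/|H_\nu|.
\]
By H\"older's inequality, $\norm{g}_4\le NQ$. In $\Delta_\delta g$, the difference
falls either on $\chi_\nu$ or on one of the $f^j$. In the first case we use
$\norm{\Delta_\delta\chi_\nu}_\infty\le\delta N^{2/3}$. In the second we use
\eqref{eq:modulus} and $\frac23=\frac12+\frac1{12}+\frac1{12}$. This gives
\[
\norm{\Delta_\delta g}_{3/2}\lesssim
\big(\delta N^{2/3}\cdot N+\delta^{1/2}N^{-\sigma}\cdot N^{2/3}\big)Q.
\]
By \eqref{eq:H} we have $\delta\lesssim|kl|^{-1}N^{-2}$, and therefore
\[
\delta^{1/2}\norm{g}_4\lesssim|kl|^{-1/2}Q,\qquad
\delta^{2/3}\norm{g}_4+\norm{\Delta_\delta g}_{3/2}
\lesssim|kl|^{-1/2}N^{-1/3-\sigma}Q.
\]
Since $1/3+\sigma\ge0$, Lemma \ref{lem:shift} shows that the term $w_\nu$ of the
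series \eqref{eq:I} satisfies
\[
\bra{n}^{1/3+\sigma}\norm{w_\nu}_\infty+[w_\nu]
\lesssim T^{1/12}|kl|^{-1/2}\gamma^1_{n_1}\gamma^2_{n_2}\gamma^3_{n_3}.
\]
We sum over $k,l$ and apply Lemma \ref{lem:sum}.
\end{proof}

\section{Local well-posedness of 4WNLS below $L^2(\T)$}\label{sec:main}

Throughout this section $-1/3\le s<0$ and $u_0\in H^s(\T)$. For a sequence
$b=(b_n)$ of continuous functions on $J$, we define
\[
\theta_n(t)=\int_0^t|b_n|^2\,dr,\qquad
\Theta_\nu=\theta_{n_1}-\theta_{n_2}+\theta_{n_3}-\theta_n,\qquad
\chi[b]=(e^{i\Theta_\nu})_{\nu\in\N}.
\]
If $\norm{b_n}_\infty\le A\bra{n}^{1/3}$ for all $n$, then
\begin{equation}\label{eq:chi}
\norm{\Theta_\nu'}_\infty\le4A^2N_\nu^{2/3},\qquad\norm{\chi[b]}_*\le1+4A^2.
\end{equation}

We first explain what the equation means in the class of Theorem \ref{thm:main}.
Let $u\in C(J;H^s)\cap Y_T^{s,1/2}$ with $u(0)=u_0$, and define $a,f,b$ by
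\begin{equation}\label{eq:afb}
\wh u(t,n)=e^{itn^4}a_n(t)=e^{it\mu(n)}f_n(t)=e^{i(tn^4+\theta_n(t))}b_n(t).
\end{equation}
Here $\theta_n=\int_0^t|\wh u(r,n)|^2\,dr$, in agreement with the definition above.
The functions $a_n,f_n,b_n$ are continuous and have the same modulus, which is
$O(\bra{n}^{1/3})$ uniformly on $J$. By \eqref{eq:Y} and the Sobolev embedding,
$f\in X^{-1/3}$. With
$\omega_\nu=|\wh u_0(n_1)|^2-|\wh u_0(n_2)|^2+|\wh u_0(n_3)|^2$, we have, term by
term,
\begin{equation}\label{eq:same}
\begin{aligned}
\I_1(a)&=\I_{\chi^1}(f),&\qquad\chi^1_\nu&=e^{it\omega_\nu},\\
\I_{\chi[b]}(b)&=\I_{\chi^2}(f),&\chi^2_\nu&=e^{i(t\omega_\nu-\theta_n)}.
\end{aligned}
\end{equation}
Both $\norm{\chi^1}_*$ and $\norm{\chi^2}_*$ are finite, so Proposition
\ref{prop:tri} with $\sigma=-1/3$ applies to both series. In particular, the
non-resonant term in \eqref{eq:a} extends continuously from smooth functions to
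$Y_T^{s,1/2}$, and the extension is $\pt\I_1(a)$. It is also the limit, as
$K\to\infty$, of the non-resonant term evaluated at $P_{\le K}u$. Thus, with the
usual interpretation of the nonlinearity, $u$ solves \eqref{eq:WNLS} if and only
if
\begin{equation}\label{eq:sol}
\pt a_n=i|a_n|^2a_n+\pt\I_1(a)_n\quad\text{in }\mathcal D'(-T,T)
\text{ for every }n.
\end{equation}

\begin{lemma}\label{lem:gauge}
A function $u\in C(J;H^s)\cap Y_T^{s,1/2}$ with $u(0)=u_0$ solves \eqref{eq:WNLS}
if and only if
\begin{equation}\label{eq:b}
b=\wh u_0+\I_{\chi[b]}(b).
\end{equation}
\end{lemma}

\begin{proof}
Let $W=\I_1(a)_n$ and $\wt W=\I_{\chi[b]}(b)_n$. Each term of the series for
$\wt W$ is obtained from the corresponding term for $W$ by inserting
$e^{-i\theta_n}$ under the integral. Both series converge uniformly, so
$\pt\wt W=e^{-i\theta_n}\pt W$. This product is well defined, since $\theta_n$ is
$C^1$ and $\pt W$ is the derivative of a continuous function. As
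$\theta_n'=|a_n|^2$, we obtain
\[
\pt(b_n-\wt W)=e^{-i\theta_n}\big(\pt a_n-i|a_n|^2a_n-\pt W\big).
\]
Since $b_n(0)=\wh u_0(n)$ and $\wt W(0)=0$, the equations \eqref{eq:sol} and
\eqref{eq:b} are equivalent.
\end{proof}

\subsection{Existence}

With $b=\wh u_0+v$, the equation \eqref{eq:b} becomes $v=\Gamma(v)$, where
\[
\Gamma(v)=\I_{\chi[\wh u_0+v]}(\wh u_0+v).
\]

\begin{proposition}\label{prop:contraction}
For each $M>0$ there is a constant $C_M$, independent of $T\le1$, such that
\[
\norm{\Gamma(v)}_V\le C_MT^{1/12},\qquad
\norm{\Gamma(v)-\Gamma(\wt v)}_V\le C_MT^{1/12}\norm{v-\wt v}_V
\]
whenever $\norm{u_0}_{H^{-1/3}}$, $\norm{v}_V$ and $\norm{\wt v}_V$ are at most
$M$.
\end{proposition}

\begin{proof}
Let $b=\wh u_0+v$, $\wt b=\wh u_0+\wt v$ and $d=\norm{v-\wt v}_V$. Then
$|b_n|,|\wt b_n|\le2M\bra{n}^{1/3}$ and $|b_n-\wt b_n|\le d\bra{n}^{-1/3}$. The
powers of $\bra{n}$ cancel in the product, and we get
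\begin{equation}\label{eq:key}
\big\||b_n|^2-|\wt b_n|^2\big\|_\infty\le4Md\qquad\text{for every }n.
\end{equation}
Hence $\Theta_\nu-\wt\Theta_\nu$ and its derivative are bounded by $16Md$. From
\[
\big(e^{i\Theta_\nu}-e^{i\wt\Theta_\nu}\big)'
=i(\Theta_\nu'-\wt\Theta_\nu')e^{i\Theta_\nu}
+i\wt\Theta_\nu'\big(e^{i\Theta_\nu}-e^{i\wt\Theta_\nu}\big)
\]
and \eqref{eq:chi}, it follows that $\|\chi[b]-\chi[\wt b]\|_*\lesssim_Md$. We also
have $\norm{\chi[b]}_*,\|\chi[\wt b]\|_*\lesssim_M1$ by \eqref{eq:chi}, and
$\norm{b}_{X^0},\|\wt b\|_{X^0}\lesssim M$ and $\|b-\wt b\|_{X^0}\lesssim d$ by
\eqref{eq:embed}. Since \eqref{eq:I} is linear over $\R$ in each of
$\chi,f^1,f^2,f^3$, both claims follow from Proposition \ref{prop:tri} with
$\sigma=0$.
\end{proof}

Choose $T=T(R)\le1$ with $C_RT^{1/12}\le\min(R,1/2)$. For every $u_0\in B_R$, the
map $\Gamma$ sends the ball $\{\norm{v}_V\le R\}$ into itself and has Lipschitz
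constant at most $1/2$ there. Let $v$ be its fixed point, put $b=\wh u_0+v$, and
define $u$ by \eqref{eq:ansatz}. Since
\begin{equation}\label{eq:envelope}
\sum_n\bra{n}^{2s}\norm{b_n}_\infty^2<\infty,
\end{equation}
we have $u\in C(J;H^s)$, and $u(0)=u_0$. The function $f_n$ in \eqref{eq:Y} equals
$e^{i\varphi_n}b_n$, where $\varphi_n'=|b_n|^2-|\wh u_0(n)|^2$. By \eqref{eq:key}
with $\wt v=0$, we have $|\varphi_n'|\le4R^2$. Thus
$|\Delta_hf_n|\le|\Delta_hv_n|+4R^2h\norm{b_n}_\infty$, which gives
\[
\norm{f_n}_2+[f_n]\lesssim_R[v_n]+\norm{b_n}_\infty.
\]
By \eqref{eq:Y} and \eqref{eq:envelope}, $u\in Y_T^{s,1/2}$. Lemma \ref{lem:gauge}
now shows that $u$ solves \eqref{eq:WNLS}.

\subsection{Uniqueness}

Let $u$ be any solution in $C(J;H^s)\cap Y_T^{s,1/2}$, and define $f$ and $b$ by
\eqref{eq:afb}. By \eqref{eq:b} and \eqref{eq:same}, we have
$b=\wh u_0+\I_{\chi^2}(f)$. Proposition \ref{prop:tri} with $\sigma=-1/3$ then
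gives $\sum_n[b_n]^2<\infty$. Since $|b_n|=|f_n|$ and $f\in X^{-1/3}$, we conclude
that
\begin{equation}\label{eq:class}
b\in X^0,\qquad\sup_n\bra{n}^{-1/3}\norm{b_n}_\infty<\infty.
\end{equation}
Now \eqref{eq:b}, \eqref{eq:class}, \eqref{eq:chi} and Proposition \ref{prop:tri}
with $\sigma=0$ show that $v=b-\wh u_0$ belongs to $V$ and satisfies $v=\Gamma(v)$.

Let $\wt u$ be another solution in the same class with the same data, and let
$\wt v\in V$ be its remainder. Take
$M\ge\max(\norm{u_0}_{H^{-1/3}},\norm{v}_V,\norm{\wt v}_V)$. These norms do not
increase when $J$ is shortened. Proposition \ref{prop:contraction} on $[-T',T']$,
with $T'\le T$ and $C_M(T')^{1/12}<1$, gives $v=\wt v$ on that interval. So
$u=\wt u$ near $t=0$.

This argument can be restarted at any $t_0\in(-T,T)$ where $u(t_0)=\wt u(t_0)$.
Indeed, the sequence $b$ associated with $u(t_0+\cdot)$ is $c_nb_n(t_0+\cdot)$,
where $c_n=e^{i(t_0n^4+\theta_n(t_0))}$. It satisfies \eqref{eq:class} on a short
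interval around $0$. It also satisfies \eqref{eq:b} with data $u(t_0)$, because
$c_{n_1}\ol{c_{n_2}}c_{n_3}\ol{c_n}=e^{i(t_0H_\nu+\Theta_\nu(t_0))}$. The same is
true for $\wt u$. Hence the set $\{t\in(-T,T):u(t)=\wt u(t)\}$ is open. It is also
relatively closed and contains $0$, so $u=\wt u$ on $J$.

\subsection{Continuity of the flow map}\label{sec:cont}

Let $u_{0,j}\to u_0$ in $B_R$. Denote by $\Gamma_j$ and $\Gamma$ the corresponding
contractions, and by $v^j$ and $v$ their fixed points. Since $\Gamma_j$ has
Lipschitz constant at most $1/2$,
\[
\norm{v^j-v}_V\le2\norm{\Gamma_j(v)-\Gamma(v)}_V.
\]
Put $b=\wh u_0+v$, $\chi=\chi[b]$ and $\chi^{(j)}=\chi[\wh u_{0,j}+v]$. The norms
$\|\chi^{(j)}\|_*$ are bounded by \eqref{eq:chi}, and
$\chi^{(j)}_\nu\to\chi_\nu$ in $C^1(J)$ for each fixed $\nu$. Proposition
\ref{prop:tri} gives, for every $L$,
\[
\norm{\Gamma_j(v)-\Gamma(v)}_V\lesssim_R\norm{u_{0,j}-u_0}_{H^{-1/3}}
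+\norm{b-P_{\le L}b}_{X^0}+\big\|\I_{\chi^{(j)}-\chi}(P_{\le L}b)\big\|_V.
\]
Only finitely many $\nu$ contribute to the last term, so by Proposition
\ref{prop:tri} it tends to zero as $j\to\infty$. Letting $j\to\infty$ and then
$L\to\infty$, we find that $v^j\to v$ in $V$.

Let $b^j=\wh u_{0,j}+v^j$, with phases $\theta_n^j$, and let $u^j$ be the
corresponding solution. Then $\theta^j_n\to\theta_n$ uniformly on $J$ for each
$n$, and
\[
\sup_{t\in J}\norm{u^j(t)-u(t)}_{H^s}\le\norm{u_{0,j}-u_0}_{H^s}+\norm{v^j-v}_V
+\norm{\bra{n}^s\norm{b_n}_\infty
\big\|e^{i\theta^j_n}-e^{i\theta_n}\big\|_\infty}_{\ell^2_n}.
\]
The last term tends to zero by \eqref{eq:envelope} and dominated convergence. This
completes the proof of Theorem \ref{thm:main}.

\section{Symplectic Non-squeezing}\label{sec:NS}

Let $\Phi^K(t)$ be the flow of
\[
i\pt u+\px^4u=P_{\le K}(|u|^2u)
\]
on $P_{\le K}L^2$, which we identify with $\C^{2K+1}$ through the Fourier
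coefficients. This flow is Hamiltonian and conserves the mass, so it is global.
The transformation \eqref{eq:G} takes its trajectories to solutions of
\begin{equation}\label{eq:trunc}
i\pt u+\px^4u=P_{\le K}\Big(\Big(|u|^2-2\oint|u|^2\Big)u\Big),\qquad
u=P_{\le K}u.
\end{equation}

\begin{lemma}\label{lem:approx}
Let $K_j\to\infty$, and let $u_{0,j}\in P_{\le K_j}L^2$ satisfy
$\norm{u_{0,j}}_{H^{-1/3}}\le M$ and $u_{0,j}\to u_0$ in $H^{-1/3}$. Then the
solutions of \eqref{eq:trunc} with $K=K_j$ and data $u_{0,j}$ converge in
$C([-T(M),T(M)];H^{-1/3})$ to the solution of \eqref{eq:WNLS} with data $u_0$.
\end{lemma}

\begin{proof}
In the definition of $\Gamma_j$, set the component $\nu$ of the multiplier equal
to zero unless $|n|,|n_1|,|n_2|,|n_3|\le K_j$. This does not increase the norm
$\norm{\cdot}_*$ of a multiplier or of a difference of multipliers, so the bounds
in Proposition \ref{prop:contraction} still hold. The fixed point vanishes for
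$|n|>K_j$. Through \eqref{eq:ansatz}, it gives the unique solution of the ordinary
differential equation \eqref{eq:trunc}. Each fixed $\nu$ is unaffected by the
truncation for large $j$, so the argument of Section \ref{sec:cont} applies
without change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NS}]
Choose $r<r'<R'<R$. Gromov's theorem \cite{Gromov} states that no
symplectomorphism of $\C^d$ maps a ball of radius $R'$ into a cylinder
$\{\zeta\in\C^d:|\zeta_1-z|\le r'\}$. Thus, for each $K\ge|n_0|$, there is
$\phi_K\in P_{\le K}L^2$ with
\begin{equation}\label{eq:Gromov}
\norm{\phi_K-P_{\le K}u_*}_{L^2}\le R',\qquad
\big|\wh{\Phi^K(T)\phi_K}(n_0)-z\big|>r'.
\end{equation}
For large $K$, we have $\norm{\phi_K-u_*}_{L^2}\le R$, and so
$\norm{\phi_K}_{L^2}\le M:=\norm{u_*}_{L^2}+R$. We pass to a subsequence along
which $\phi_K$ converges in $H^{-1/3}$.

Let $u^K=\mathcal G[\Phi^K(\cdot)\phi_K]$ and
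$\wt u^K=\mathcal G[\Phi(\cdot)\phi_K]$. The function $\wt u^K$ is a smooth global
solution of \eqref{eq:WNLS}, so it lies in the uniqueness class of Theorem
\ref{thm:main}. By that theorem and Lemma \ref{lem:approx}, $u^K$ and $\wt u^K$
converge to the same limit in $C([0,T(M)];H^{-1/3})$. Their $L^2$ norms remain at
most $M$, so we can repeat the argument on consecutive intervals of length $T(M)$.
After finitely many steps, we obtain $u^K(T)-\wt u^K(T)\to0$ in $H^{-1/3}$.

Both trajectories have mass $\norm{\phi_K}_{L^2}^2$, so $\mathcal G$ multiplies
them by the same factor of modulus one. Therefore
\[
\wh{\Phi^K(T)\phi_K}(n_0)-\wh{\Phi(T)\phi_K}(n_0)\to0
\]
along the subsequence. By \eqref{eq:Gromov}, $u_0=\phi_K$ has the required
properties for large $K$ in this subsequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourgain} J. Bourgain, \emph{Approximation of solutions of the cubic
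nonlinear Schr\"odinger equations by finite-dimensional equations and nonsqueezing
properties}, Internat. Math. Res. Notices (1994), no. 2, 79--88.

\bibitem{BLLZ} E. Brun, G. Li, R. Liu and Y. Zine, \emph{Global well-posedness of
one-dimensional cubic fractional nonlinear Schr\"odinger equations in negative
Sobolev spaces}, arXiv:2311.13370.

\bibitem{Christ} M. Christ, \emph{Power series solution of a nonlinear
Schr\"odinger equation}, in Mathematical aspects of nonlinear dispersive
equations, Ann. of Math. Stud. 163, Princeton Univ. Press, 2007, 131--155.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao,
\emph{Symplectic nonsqueezing of the Korteweg--de Vries flow}, Acta Math. 195
(2005), 197--252.

\bibitem{DPV} E. Di Nezza, G. Palatucci and E. Valdinoci, \emph{Hitchhiker's guide
to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{Gromov} M. Gromov, \emph{Pseudo holomorphic curves in symplectic
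manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem{Gubinelli} M. Gubinelli, \emph{Rough solutions for the periodic
Korteweg--de Vries equation}, Commun. Pure Appl. Anal. 11 (2012), 709--733.

\bibitem{KVZ} R. Killip, M. Visan and X. Zhang, \emph{Symplectic non-squeezing for
the cubic NLS on the line}, Int. Math. Res. Not. (2019), no. 5, 1312--1332.

\bibitem{Kwak} C. Kwak, \emph{Periodic fourth-order cubic NLS: Local
well-posedness and non-squeezing property}, J. Math. Anal. Appl. 461 (2018),
1327--1364; arXiv:1708.00127.

\bibitem{MT} T. Miyaji and Y. Tsutsumi, \emph{Local well-posedness of the NLS
equation with third order dispersion in negative Sobolev spaces}, Differential
Integral Equations 31 (2018), 111--132.

\bibitem{NTT} K. Nakanishi, H. Takaoka and Y. Tsutsumi, \emph{Local well-posedness
in low regularity of the mKdV equation with periodic boundary condition}, Discrete
Contin. Dyn. Syst. 28 (2010), 1635--1654.

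\bibitem{OT} T. Oh and N. Tzvetkov, \emph{Quasi-invariant Gaussian measures for
the cubic fourth order nonlinear Schr\"odinger equation}, Probab. Theory Related
Fields 169 (2017), 1121--1168.

\bibitem{OTW} T. Oh, N. Tzvetkov and Y. Wang, \emph{Solving the 4NLS with white
noise initial data}, Forum Math. Sigma 8 (2020), e48; arXiv:1902.06169.

\bibitem{OW} T. Oh and Y. Wang, \emph{Global well-posedness of the periodic cubic
fourth order NLS in negative Sobolev spaces}, Forum Math. Sigma 6 (2018), e5;
arXiv:1707.02013.

\bibitem{Stefanov} A. Stefanov, \emph{Local well-posedness for the periodic mKdV
in $H^{1/4+}$}, arXiv:1402.6198.

\bibitem{TT} H. Takaoka and Y. Tsutsumi, \emph{Well-posedness of the Cauchy
problem for the modified KdV equation with periodic boundary condition}, Int. Math.
Res. Not. (2004), no. 56, 3009--3040.

\bibitem{Zygmund} A. Zygmund, \emph{Trigonometric series}, Vol. I, 2nd ed.,
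Cambridge Univ. Press, 1959.

\end{thebibliography}

\end{document}
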